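\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathop{\mathsf{E}{}}\nolimits}
\providecommand{\e}{\mathrm{e}}
\providecommand{\norm}[1]{\lVert #1 \rVert}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\sca}[1]{\langle #1\rangle}
\providecommand{\drm}{\mathrm{d}}
\providecommand{\ent}{\mathop{\mathrm{H}{}}\nolimits}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{The representation formula for the entropy\\ without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lehec's formula, which expresses the entropy relative to the Wiener measure as the minimal energy of a drift. The only tools are Taylor's formula and Picard's iteration.
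\end{abstract}

\section{Introduction: Lehec's formula}

Let $B$ be a standard $d$-dimensional Brownian motion and let $\gamma$ be its law. For an adapted process $U_t=\int_0^t u_s\,\drm s$, write $\norm{U}^2=\int_0^\infty\abs{u_s}^2\,\drm s$. The formula of Bou\'e and Dupuis~\cite{boue-dupuis} reads
\begin{equation}
\label{bd}
\log\int \e^f\,\drm\gamma=\sup_U\E\Bigl(f(B+U)-\frac12\norm{U}^2\Bigr),
\end{equation}
for a bounded measurable function $f$ of the path. Borell~\cite{borell} obtained it for functions of the endpoint and used it to prove geometric inequalities.

The relative entropy of a probability measure $\mu=F\gamma$ is $\ent(\mu\mid\gamma)=\int\log F\,\drm\mu$, and it is $+\infty$ when $\mu$ has no density. Lehec~\cite[Theorem~7]{lehec} proved the entropy counterpart of~\eqref{bd}: if $F$ is a regular function of finitely many coordinates, then
\begin{equation}
\label{main}
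\ent(\mu\mid\gamma)=\min\Bigl\{\frac12\E\norm{U}^2 \ :\ B+U\text{ has law }\mu\Bigr\}.
\end{equation}
Here the probability space, the filtration and the Brownian motion are all prescribed.

In~\cite{lehec} the inequality $\leq$ comes from Girsanov's theorem, a localization and the lower semicontinuity of the entropy. The minimizer comes from F\"ollmer's theorem~\cite{follmer1,follmer2} (hence from martingale representation, Girsanov's theorem and It\^o's formula), the Clark--Ocone formula and the Yamada--Watanabe theorem. The shortest construction of the minimizer that we know of is in the last section of~\cite{lehec2}, where it is written for densities depending on the endpoint. There one solves a stochastic differential equation, expresses $F$ along the solution as a stochastic exponential by It\^o's formula, and identifies the law by Girsanov's theorem.

Our aim is to prove~\eqref{main} with no change of measure and no stochastic integral. Each regular density $G$ has an explicit feedback drift $A^G$, and a Taylor expansion shows that, for $X=B+U$,
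\[
\E\log G(X)=\frac12\E\norm{U}^2-\frac12\E\norm{U-A^G(X)}^2 .
\]
Taking $G=F$ gives the inequality $\leq$ in~\eqref{main}. The same identity also determines the law of the optimal process. Indeed, if $U=A^F(X)$, it says that $G=F$ maximizes the expected log-likelihood $\E\log G(X)$, and this forces $F$ to be the density of $X$.

The ingredients have precedents. The drift $A^F$ is F\"ollmer's. The identity is the completion of squares behind the verification argument of optimal control, where it is derived from It\^o's formula; see Fleming and Soner~\cite{fleming-soner}, Dai Pra~\cite{daipra} and Borell~\cite{borell}. Expanding along a partition is the usual first step towards It\^o's formula, but here only expectations are needed. Barashkov and Gubinelli~\cite[Lemma~11 and Theorem~12]{barashkov-gubinelli} identify the law of a relaxed optimizer by perturbing the functional, taking~\eqref{bd} as an input. What we add is the observation that this perturbation can be applied directly to the elementary identity above, and that nothing else is then required.

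Section~\ref{sec-main} contains the whole proof. Section~\ref{sec-app}, which is not needed for it, recovers~\eqref{bd} and F\"ollmer's theorem by the same means.

\section{Representation formula for the entropy}
\label{sec-main}

We keep the setting of~\cite{lehec}. The space $\mathbb W$ consists of the continuous paths $w\colon\R_+\to\R^d$ with $w_0=0$. It carries the $\sigma$-field generated by the coordinates and the Wiener measure $\gamma$. The Cameron--Martin space $\mathbb H$ consists of the paths $U_t=\int_0^tu_s\,\drm s$ with $\norm U<\infty$, and $\sca{\cdot,\cdot}$ is its inner product.

Fix a filtered probability space $(\Omega,\mathcal A,\mathsf P,\mathcal F)$ and a Brownian motion $B$ on it: $B$ is adapted and $B_t-B_s$ is independent of $\mathcal F_s$ for $s<t$. A \emph{drift} is an adapted process $U$ with paths in $\mathbb H$ almost surely. It has \emph{finite energy} if $\E\norm U^2<\infty$.

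\begin{defi}
Let $\mathcal C$ be the set of functions
\[
F(w)=\Phi(w_{t_1},\dotsc,w_{t_n}),\qquad 0\leq t_1<\dotsb<t_n,
\]
where $\Phi$ and $\nabla\Phi$ are Lipschitz and $\Phi\geq\epsilon$ for some $\epsilon>0$. Let $\mathcal S$ be the set of probability measures $F\gamma$ with $F\in\mathcal C$.
\end{defi}

\subsection{F\"ollmer's drift}

Let $w\oplus_tw'$ be the path $r\mapsto w_{r\wedge t}+w'_r-w'_{r\wedge t}$, which follows $w$ until time $t$ and then uses the increments of $w'$. For $F\in\mathcal C$ put $\mathrm D_tF(w)=\sum_{i\,:\,t_i>t}\nabla_i\Phi(w_{t_1},\dotsc,w_{t_n})$ and
\[
F_t(w)=\int F(w\oplus_tw')\,\gamma(\drm w'),\qquad
b_t(w)=\frac1{F_t(w)}\int \mathrm D_tF(w\oplus_tw')\,\gamma(\drm w').
\]
Note that $F_0=\int F\,\drm\gamma$, and that $F_t=F$ and $b_t=0$ for $t\geq t_n$. By dominated convergence $t\mapsto b_t(w)$ is continuous outside $\{t_1,\dotsc,t_n\}$. The integral in the definition of $b_t$ is bounded and $F_t\geq\epsilon$. Both are Lipschitz functions of $(w_{t_i\wedge t})_{i\leq n}$, uniformly in $t$. So there is a constant $C$ such that
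\begin{equation}
\label{lip}
\abs{b_t(w)}\leq C,\qquad \abs{b_t(w)-b_t(\tilde w)}\leq C\sup_{r\leq t}\abs{w_r-\tilde w_r}.
\end{equation}
We define $A^F\colon\mathbb W\to\mathbb H$ by $A^F(w)_t=\int_0^tb_r(w)\,\drm r$.

\subsection{The energy identity}

\begin{prop}
\label{identity-prop}
Let $F\in\mathcal C$, let $U$ be a drift of finite energy and let $X=B+U$. Then
\begin{equation}
\label{identity}
\E\log F(X)-\log\int F\,\drm\gamma=\frac12\E\norm U^2-\frac12\E\norm{U-A^F(X)}^2 .
\end{equation}
\end{prop}

\begin{proof}
Take a partition of $[0,t_n]$ containing every $t_i$, with mesh $\delta\leq1$. Let $s<t$ be consecutive points of it and set
\[
\tau=t-s,\qquad \xi=B_t-B_s,\qquad \eta=U_t-U_s,\qquad R=\abs\xi+\sqrt\tau .
\]
Let $k$ be the number of $t_i\leq s$, and for $y\in\R^d$ define
\[
\phi(y)=\int\Phi\Bigl((X_{t_i})_{i\leq k},\ (X_s+y+w'_{t_i}-w'_t)_{i>k}\Bigr)\,\gamma(\drm w').
\]
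This random function is $\mathcal F_s$-measurable, $\phi\geq\epsilon$, and $\phi$ and $\nabla\phi$ are Lipschitz with constants depending only on $F$. Write $a=F_s(X)$ and $b=b_s(X)$. Since no $t_i$ lies in $(s,t)$, we have $F_t(X)=\phi(\xi+\eta)$, while $a$ and $ab$ are the averages of $\phi$ and $\nabla\phi$ under the Gaussian law $N(0,\tau I)$ of $\xi$. Therefore
\begin{equation}
\label{averages}
\phi(y)=a+O(\abs y+\sqrt\tau),\qquad \nabla\phi(y)=ab+O(\abs y+\sqrt\tau),
\end{equation}
where the implied constants, here and in the next two displays, depend only on $F$ and $d$.

As $b$ is bounded and $\phi\geq\epsilon$, \eqref{averages} gives $\nabla\log\phi(y)=b+O(\abs y+\sqrt\tau)$, so
\begin{equation}
\label{drift-step}
\log\phi(\xi+\eta)-\log\phi(\xi)=b\cdot\eta+O(R\abs\eta+\abs\eta^2).
\end{equation}
Next, $y\mapsto\phi(y)-a-ab\cdot y$ has Gaussian average $0$ and gradient $O(\abs y+\sqrt\tau)$, so it is $O(\abs y^2+\tau)$. Thus $z=(\phi(\xi)-a)/a$ satisfies $z=O(R)$ and $z=b\cdot\xi+O(R^2)$. Taylor's formula for the logarithm on $[\epsilon,\infty)$ yields
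\begin{equation}
\label{noise-step}
\log\phi(\xi)-\log a=z-\frac12z^2+O(R^3)=z-\frac12(b\cdot\xi)^2+O(R^3).
\end{equation}
Given $\mathcal F_s$, the variable $z$ has mean $0$ and $(b\cdot\xi)^2$ has mean $\tau\abs b^2$. Adding \eqref{drift-step} and \eqref{noise-step} we get
\[
\E\bigl(\log F_t(X)-\log F_s(X)\bigr)=\E\Bigl(b\cdot\eta-\frac\tau2\abs b^2\Bigr)+O\bigl(\E(R^3+R\abs\eta+\abs\eta^2)\bigr).
\]

Now sum over the partition. The left side telescopes to the left side of~\eqref{identity}. We have $\sum\E R^3=O(\sqrt\delta)$, $\sum\E R^2=O(1)$ and $\sum\E\abs\eta^2\leq\delta\E\norm U^2$, so by Cauchy--Schwarz the total error tends to $0$ with $\delta$. Since $r\mapsto b_r(X)$ is bounded and piecewise continuous, dominated convergence shows that the sum of the main terms tends to
\[
\E\int_0^{t_n}\Bigl(b_r(X)\cdot u_r-\frac12\abs{b_r(X)}^2\Bigr)\drm r
=\E\Bigl(\sca{A^F(X),U}-\frac12\norm{A^F(X)}^2\Bigr),
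\]
which is the right side of~\eqref{identity}.
\end{proof}

\begin{rem}
With It\^o's formula at hand, the proof reduces to the classical computation. Between consecutive $t_i$, the function $F_t(w)$ solves the backward heat equation in $(t,w_t)$, so $\drm\log F_t(X)=b_t(X)\cdot\drm X_t-\frac12\abs{b_t(X)}^2\,\drm t$, and one takes expectations. Either way, Girsanov's theorem is not used.
\end{rem}

\subsection{The optimal drift}

The next statement is Theorem~7 of~\cite{lehec}, together with the uniqueness of the minimizer.

\begin{thm}
\label{main-thm}
For every $\mu=F\gamma$ in $\mathcal S$,
\[
\ent(\mu\mid\gamma)=\min_U\ \frac12\E\norm U^2,
\]
where $U$ ranges over the drifts such that $B+U$ has law $\mu$. The only minimizer, up to null sets, is $U=A^F(X)$, where $X$ is the unique solution of
\begin{equation}
\label{ode}
X=B+A^F(X).
\end{equation}
\end{thm}

\begin{proof}
If $U$ has finite energy and $B+U$ has law $\mu$, the left side of~\eqref{identity} is $\ent(\mu\mid\gamma)$. Hence $\ent(\mu\mid\gamma)\leq\frac12\E\norm U^2$, with equality if and only if $B+U$ solves~\eqref{ode} almost surely. Drifts of infinite energy play no role, as $\ent(\mu\mid\gamma)$ is finite. It remains to solve~\eqref{ode} and to find the law of the solution.

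We solve the equation path by path. By~\eqref{lip}, the iterates $X^0=B$ and $X^{j}=B+A^F(X^{j-1})$ are adapted and satisfy $\sup_{r\leq t}\abs{X^{j}_r-X^{j-1}_r}\leq(Ct)^j/j!$. They converge to an adapted solution $X$, which is unique by Gronwall's lemma. The drift $U=A^F(X)$ has finite energy, since $\norm U^2\leq C^2t_n$.

Let $G$ be a smooth, compactly supported function of finitely many coordinates of the path. For small $\abs\theta$ the function $F+\theta G$ belongs to $\mathcal C$, and~\eqref{identity} gives
\[
\E\log(F+\theta G)(X)-\log\int(F+\theta G)\,\drm\gamma\leq\frac12\E\norm U^2,
\]
with equality at $\theta=0$. So the derivative of the left side vanishes at $0$. We may differentiate under the expectation because $G$ is bounded and $F\geq\epsilon$, and we obtain
\[
\E\frac{G(X)}{F(X)}=\int G\,\drm\gamma .
\]
Such functions $G$ determine finite measures on $\mathbb W$. The law $\nu$ of $X$ therefore satisfies $F^{-1}\nu=\gamma$, that is, $\nu=\mu$.
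\end{proof}

\section{Applications}
\label{sec-app}

We now derive the other representation formulas of~\cite{lehec}. We use the following standard approximation.

\begin{lem}
\label{approx}
Let $m$ be a finite measure on $\mathbb W$ and let $G\colon\mathbb W\to[\alpha,\beta]$ be measurable, with $0<\alpha\leq\beta<\infty$. Then $G$ is the $m$-almost everywhere limit of a sequence in $\mathcal C$ with values in $[\alpha,\beta]$.
\end{lem}

\begin{proof}
Cylinder sets generate the $\sigma$-field, so smooth compactly supported functions of finitely many coordinates are dense in $\mathrm L^1(m)$. Approximate $G$ by such functions, truncate them to $[\alpha,\beta]$, mollify, and extract a subsequence.
\end{proof}

\subsection{The upper bound}

Recall the Donsker--Varadhan formula~\cite[Lemma~1.4.3]{dupuis-ellis}: for any probability measure $\nu$, the entropy $\ent(\nu\mid\gamma)$ is the supremum of $\int f\,\drm\nu-\log\int\e^f\,\drm\gamma$ over bounded measurable $f$. It gives Proposition~1 of~\cite{lehec}.

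\begin{cor}
\label{upper}
For any drift $U$, the law $\nu$ of $B+U$ satisfies $\ent(\nu\mid\gamma)\leq\frac12\E\norm U^2$.
\end{cor}

\begin{proof}
We may assume that $U$ has finite energy. By~\eqref{identity},
\begin{equation}
\label{dual}
\int f\,\drm\nu-\log\int\e^f\,\drm\gamma\leq\frac12\E\norm U^2
\end{equation}
whenever $\e^f\in\mathcal C$. Lemma~\ref{approx} with $m=\nu+\gamma$ extends this to all bounded measurable $f$.
\end{proof}

\subsection{The Bou\'e and Dupuis formula}

The following is Theorem~9 of~\cite{lehec}; see~\cite{hariya-watanabe} for weaker hypotheses on $f$.

\begin{cor}
Formula~\eqref{bd} holds for every measurable $f\colon\mathbb W\to\R$ bounded from below, the supremum being over drifts of finite energy.
\end{cor}

\begin{proof}
By monotone convergence on both sides we may assume that $f$ is bounded. The inequality $\geq$ is then~\eqref{dual}. Conversely, take $G_k\to\e^f$ as in Lemma~\ref{approx} with $m=\gamma$, and let $\mu_k\in\mathcal S$ be proportional to $G_k\gamma$. The optimal drift $U$ for $\mu_k$ satisfies
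\[
\E\Bigl(f(B+U)-\frac12\norm U^2\Bigr)=\int(f-\log G_k)\,\drm\mu_k+\log\int G_k\,\drm\gamma ,
\]
and the right side tends to $\log\int\e^f\,\drm\gamma$ by bounded convergence.
\end{proof}

\subsection{Brownian bridges}

Let $\gamma_d$ be the law of $B_1$ and let $P_t\rho(x)=\E\rho(x+B_t)$. We recover Theorem~12 of~\cite{lehec}.

\begin{cor}
Let $\nu=\rho\gamma_d$ be a probability measure, with $\rho$ and $\nabla\rho$ Lipschitz and $\inf\rho>0$. Then $\ent(\nu\mid\gamma_d)$ is the minimum of $\frac12\E\norm U^2$ over the drifts such that $B_1+U_1$ has law $\nu$. It is attained for $u_t=\nabla\log P_{1-t}\rho(B_t+U_t)\mathbf 1_{\{t<1\}}$.
\end{cor}

\begin{proof}
Take $F(w)=\rho(w_1)$, for which $b_t(w)=\nabla\log P_{1-t}\rho(w_t)\mathbf 1_{\{t<1\}}$. The left side of~\eqref{identity} equals $\ent(\nu\mid\gamma_d)$ as soon as $X_1$ has law $\nu$. By Theorem~\ref{main-thm} the solution of~\eqref{ode} has this property.
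\end{proof}

\subsection{F\"ollmer's theorem}

If the Brownian motion is not prescribed, no regularity of the density is needed. This is F\"ollmer's theorem~\cite{follmer1,follmer2}, which is Theorem~2 of~\cite{lehec}. Let $x$ be the coordinate process on $\mathbb W$ and let $\mathcal G$ be its natural filtration.

\begin{thm}
Let $\mu=F\gamma$ be any absolutely continuous probability measure. On $(\mathbb W,\mu)$, with the filtration $\mathcal G$ completed, there is a drift $U$ such that $x-U$ is a Brownian motion and $\ent(\mu\mid\gamma)=\frac12\int\norm U^2\,\drm\mu$.
\end{thm}

\begin{proof}
Let $G,G'\in\mathcal C$ be probability densities. Apply~\eqref{identity} to $G$ and to $G'$, both times with the optimal drift for $G\gamma$, and subtract. This gives
\begin{equation}
\label{two}
\int\norm{A^G-A^{G'}}^2\,G\,\drm\gamma=2\int G\log\frac G{G'}\,\drm\gamma .
\end{equation}
By applying Lemma~\ref{approx} to the truncations $(F\wedge j)\vee j^{-1}$ and normalizing, we find measures $\mu_k=G_k\gamma$ in $\mathcal S$ such that $G_k\to F$ in $\mathrm L^1(\gamma)$ and almost everywhere, and $\ent(\mu_k\mid\gamma)\to\ent(\mu\mid\gamma)$. Write $A_k=A^{G_k}$.

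For $G'=(G_k+G_l)/2$ we have $G_k\log(G_k/G')\leq G_k(G_k-G')/G'\leq\abs{G_k-G_l}$, and likewise with $k$ and $l$ exchanged. Two applications of~\eqref{two} yield
\[
\int\norm{A_k-A_l}^2\min(G_k,G_l)\,\drm\gamma\leq8\int\abs{G_k-G_l}\,\drm\gamma .
\]
Since $\min(G_k,G_l)\to F$ in $\mathrm L^1(\gamma)$, the sequence $(A_k)$ is Cauchy in $\mu$-probability. Along a subsequence it converges in $\mathbb H$, $\mu$-almost surely, to a drift $U$.

By Theorem~\ref{main-thm} the process $y^k=x-A_k$ is a $\mathcal G$-Brownian motion under $\mu_k$. In other words, for $s<t$, $\lambda\in\R^d$ and $\Gamma\in\mathcal G_s$,
\[
\int_\Gamma\e^{\mathrm i\lambda\cdot(y^k_t-y^k_s)}\,\drm\mu_k=\e^{-\abs\lambda^2(t-s)/2}\mu_k(\Gamma).
\]
As $\mu_k\to\mu$ in total variation, this passes to the limit, and $x-U$ is a Brownian motion under $\mu$. Finally, by Corollary~\ref{upper}, Fatou's lemma and Theorem~\ref{main-thm},
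\[
2\ent(\mu\mid\gamma)\leq\int\norm U^2F\,\drm\gamma\leq\liminf_k\int\norm{A_k}^2G_k\,\drm\gamma=2\ent(\mu\mid\gamma).\qedhere
\]
\end{proof}

\end{document}
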